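\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\def\pa{\partial}
\def\ep{\epsilon}
\def\ga{\gamma}
\def\la{\lambda}
\def\les{\lesssim}
\def\R{\mathbb{R}}
\def\E{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\Lb{\underline{L}}
\newcommand{\nabb}{\mbox{$\nabla \mkern-13mu /$\,}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\begin{document}

\title{On the sharp decay rate of the potential energy for defocusing semilinear wave equations in $\mathbb{R}^{1+2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the defocusing wave equation in $\R^{1+2}$ with power $1<p\leq 5$, Wei and Yang bounded the potential energy by $t^{-\frac{p-1}{2}}$ times the initial conformal energy. We determine the best exponent in this inequality, among complex valued solutions, for every such $p$. It is $\frac{p-1}{2}$ when $p\geq\sqrt5$. When $p<\sqrt5$ it is the strictly larger number $\frac{(p+1-\sqrt{6-2p})^2}{(p-1)(p+3)}$. The upper bound comes from a family of timelike multipliers, and the matching examples from expanding relativistic fluids. The multipliers also improve the pointwise decay of real and complex solutions for all $1<p<3$, and more than double the known exponent when $p<2$.
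\end{abstract}

\section{Introduction}
We are concerned with the long time behavior of real or complex valued solutions of
\begin{equation}
\label{eq:NLW}
\Box\phi=-\pa_t^2\phi+\Delta\phi=|\phi|^{p-1}\phi,\qquad (\phi,\pa_t\phi)|_{t=0}=(\phi_0,\phi_1)
\end{equation}
in $\R^{1+2}$, where $1<p\leq 5$. Finite energy solutions are global \cite{GV}. The data may be large, and we measure them by
\[
\E_{j,\ga}=\sum_{l\leq j}\int_{\R^2}(1+|x|)^{\ga+2l}(|\nabla^{l+1}\phi_0|^2+|\nabla^l\phi_1|^2)+(1+|x|)^{\ga}|\phi_0|^{p+1}\,dx.
\]

The study of such solutions usually starts from the decay of the potential energy. Glassey and Pecher \cite{GP} obtained the rate $t^{3-p}$ from the conformal identity. By applying weighted null vector fields to half spaces, Wei and Yang \cite[Theorem 1]{WY2} proved
\begin{equation}
\label{eq:WY}
\int_{\R^2}|\phi(t,x)|^{p+1}dx\leq C_p\,\E_{0,2}\,(1+t)^{-\frac{p-1}{2}},\qquad 1<p\leq5.
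\end{equation}
They deduced scattering results, together with the pointwise rates $t^{-\frac12}$ for $p>\frac{11}{3}$ and $t^{-\frac{p-1}{8}+\ep}$ for smaller $p$. Li, Shen and Wei \cite{LSW} later obtained slower decay of the potential energy for less localized data when $p>3$, and the three dimensional analogue of \eqref{eq:WY} appears in \cite{WY3}. We know of no improvement of the above exponents for $p<3$.

The exponent in \eqref{eq:WY} is that of a wave of height $t^{-\frac12}$ on an annulus of radius $t$ and unit width, so one might expect it to be optimal. We show that it is optimal exactly when $p\geq\sqrt5$. Define
\[
\ga(p)=\begin{cases}
\dfrac{(p+1-\sqrt{6-2p})^2}{(p-1)(p+3)}, & 1<p<\sqrt5,\\[3mm]
\dfrac{p-1}{2}, & \sqrt5\leq p\leq 5.
\end{cases}
\]

\begin{thm}
\label{thm:decay}
Let $1<p\leq5$. Every real or complex valued solution of \eqref{eq:NLW} with $\E_{0,2}<\infty$ satisfies
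\[
\int_{\R^2}|\phi(t,x)|^{p+1}dx\leq C\,\E_{0,2}\,(1+t)^{-\ga(p)},\qquad t\geq0,
\]
where $C$ depends only on $p$.
\end{thm}

\begin{Remark}
For $p\geq\sqrt5$ this is \eqref{eq:WY}, whose proof applies to complex solutions on taking real parts. The new range is $1<p<\sqrt5$. There $\ga(p)>\frac{p-1}{2}$ by \eqref{eq:gamma} below, and $\ga(p)\sim\frac{9}{16}(p-1)$ as $p\to1$.
\end{Remark}

No further improvement is possible, for any power.

\begin{thm}
\label{thm:sharp}
Let $1<p\leq 5$ and $\ga>\ga(p)$. Then
\[
\sup_{\phi}\ \sup_{t\geq0}\ \frac{(1+t)^{\ga}}{\E_{0,2}}\int_{\R^2}|\phi(t,x)|^{p+1}dx=\infty,
\]
where $\phi$ runs over the nonzero complex valued solutions with radial data in $C_c^\infty(\R^2)$. If $p\geq3$, real valued solutions suffice.
\end{thm}

\begin{Remark}
Theorem \ref{thm:sharp} concerns the inequality with a constant independent of the data, as in \eqref{eq:WY}. For $p<3$ it is proved with a family of large complex solutions. We do not decide whether a single solution attains the rate, or whether real solutions obey a better bound when $p<3$.
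\end{Remark}

The estimates behind Theorem \ref{thm:decay} give a larger gain for the pointwise decay.

\begin{thm}
\label{thm:pt}
Let $\phi$ be a real or complex valued solution of \eqref{eq:NLW} with $\E_{0,2}+\E_{1,0}<\infty$, and let $t\geq0$.
\begin{itemize}
\item If $1<p<2$, then
\[
|\phi(t,x)|\leq C(1+t+|x|)^{-\frac{(p-1)(p+7)}{4(p^2-2p+9)}}\sqrt{\ln(2+t+|x|)}.
\]
\item If $2\leq p<3$ and $\ep>0$, then
\[
|\phi(t,x)|\leq C(1+t+|x|)^{-\frac14+\ep}.
\]
\end{itemize}
The constants depend only on $p$, $\E_{0,2}$, $\E_{1,0}$ and, in the second case, $\ep$.
\end{thm}

\begin{Remark}
Both exponents exceed the exponent $\frac{p-1}{8}$ of \cite{WY2}, and the first exceeds $\frac{p-1}{4}$. We do not claim that they are sharp. The conjecture of \cite{WY2} that the rate is $t^{-\frac12}$ for all $p>3$ is not settled here.
\end{Remark}

We now describe the proofs. Inside a forward light cone we use coordinates $(u,v,y)$ in which the metric is $-du\,dv+v^2dy^2$. In these coordinates the main multiplier of \cite{WY2} is $v^{\frac{p-1}{2}}\pa_v$, and the equation for $v^{\frac12}\phi$ is a one dimensional wave equation with a variable coefficient and a transverse term. This allows us to use the multipliers
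\[
u^{-\alpha}v^{-\beta}(\kappa u\pa_u+v\pa_v).
\]
Vector fields of this form were introduced by Wei and Yang \cite{WY1} in $\R^{1+1}$. From that work we also take the idea of completing a square with the Lagrangian identity, and the use of a boost in the exterior. In two dimensions the transverse and zeroth order terms turn out to have the good sign as well. Optimizing in $\alpha$ and $\beta$ gives Theorem \ref{thm:decay}. Theorem \ref{thm:pt} uses the same estimate near the direction in which $v$ is smallest.

For Theorem \ref{thm:sharp} we use rapidly rotating solutions, which are governed by the irrotational relativistic Euler equations. This connection is the basis of the work \cite{SWZ}, \cite{BC} on supercritical blow up. We justify it on compact sets by the modulated energy method of Brenier \cite{Br}, which Salvi \cite{Sa} adapted to relativistic equations. The main task is to build flows which expand at the slowest possible rate and form no shock for an arbitrarily long time. We do this by joining a self-similar core to a wide rarefaction wave. Its stability rests on a subcharacteristic condition of the kind familiar from relaxation systems \cite{Liu}.

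Section 2 contains the exterior estimates and the multiplier identity. Theorems \ref{thm:decay}, \ref{thm:pt} and \ref{thm:sharp} are proved in Sections 3, 4 and 5 respectively.

\section{Preliminaries and energy identities}
Polar coordinates are denoted by $(r,\vartheta)$. We write $L=\pa_t+\pa_r$, $\Lb=\pa_t-\pa_r$, $\nabb=r^{-1}\pa_\vartheta$ and
\[
q=\frac{p-1}{2},\qquad k=q+1,\qquad F(\phi)=\frac{|\phi|^{p+1}}{p+1}.
\]
For $p<3$ we also put $\ell=\sqrt{1-q}$. Then $k\ell>1$ if and only if $p<\sqrt5$. Since $(k-\ell)^2-(k\ell-1)^2=q(k^2-1)$, we have
\begin{equation}
\label{eq:gamma}
\ga(p)=\frac{(k-\ell)^2}{k^2-1}=q+\frac{(k\ell-1)^2}{k^2-1},\qquad 1<p<\sqrt5.
\end{equation}
With $g$ the Minkowski metric, the energy momentum tensor
\[
T_{ij}=\re(\pa_i\phi\,\overline{\pa_j\phi})-g_{ij}\big(\tfrac12\pa^l\phi\,\overline{\pa_l\phi}+F(\phi)\big)
\]
is divergence free. Implicit constants may depend on $p$ and on the fixed exponents $\ep,\alpha,\beta$.

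By Hardy's inequality $\|\phi_0\|_{L^2}^2\les\E_{0,2}$. By density, continuous dependence in $H^1\times L^2$ and Fatou's lemma, it is enough to prove the fixed time integral estimates for data in $C_c^\infty$. The solution is then of class $H^2$ with compact spatial support, which justifies the integrations by parts below.

\begin{Lem}
\label{lem:ext}
For $t\geq0$ and $\ep>0$,
\begin{align}
\label{eq:ext}
\int_{r\geq t+1}|\pa\phi|^2+|\phi|^2+r|\nabb\phi|^2+rF(\phi)\,dx&\les\E_{0,2},\\
\label{eq:flux}
\int_{\{r=t+1,\ t\geq0\}}\big(r^{1-\ep}|L\phi|^2+|\nabb\phi|^2+F(\phi)+r^{-1-\ep}|\phi|^2\big)\,r\,dt\,d\vartheta&\les\E_{0,2}.
\end{align}
\end{Lem}
\begin{proof}
The multiplier $\pa_t$ controls the first term in \eqref{eq:ext} and the two middle terms in \eqref{eq:flux}. The multiplier $(r-t)_+^2\pa_t$ and Hardy's inequality give
\[
\int_{r\geq t}|\phi|^2dx\leq4\int_{r\geq t}(r-t)^2|\pa_r\phi|^2dx\les\E_{0,2}.
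\]
Consequently $\int r|\phi|^2d\vartheta\leq2\int_{r\geq t+1}|\phi||\pa_r\phi|dx\les\E_{0,2}$ on the circle $r=t+1$. This controls the last term in \eqref{eq:flux}.

The function $\chi=r^{\frac12}\phi$ solves
\begin{equation}
\label{eq:chi}
\chi_{tt}-\chi_{rr}-r^{-2}\chi_{\vartheta\vartheta}-\tfrac14r^{-2}\chi+r^{-q}|\chi|^{p-1}\chi=0.
\end{equation}
Put $t_1=t+1$ and $H_0=\frac{|\chi_\vartheta|^2}{2r^2}+r^{-q}F(\chi)-\frac{|\chi|^2}{8r^2}$. Multiplying by $r\bar\chi_t+t_1\bar\chi_r$ and taking real parts we get, up to a $\vartheta$ derivative,
\begin{align*}
&\pa_t\Big(\frac{r+t_1}{4}|L\chi|^2+\frac{r-t_1}{4}|\Lb\chi|^2+rH_0\Big)-\pa_r\Big(\frac{r+t_1}{4}|L\chi|^2-\frac{r-t_1}{4}|\Lb\chi|^2-t_1H_0\Big)\\
&\qquad+\frac{t_1}{r}\Big(\frac{|\chi_\vartheta|^2}{r^2}+qr^{-q}F(\chi)-\frac{|\chi|^2}{4r^2}\Big)=0.
\end{align*}
Integrate over $r\geq t_1$. The flux through the cone is $r|L\chi|^2$. By the $L^2$ bound above, the negative terms are at most $C\E_{0,2}(1+\int_0^\infty t_1^{-2}dt)$. We obtain the rest of \eqref{eq:ext}, and also $\int_{r=t+1}r|L\chi|^2dtd\vartheta\les\E_{0,2}$. Since $r^2|L\phi|^2\les r|L\chi|^2+|\phi|^2$, this completes \eqref{eq:flux}.
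\end{proof}

In the interior $\{r\leq t+1\}$ we set $t_*=t+2$ and
\[
v=t_*-x_1,\qquad u=\frac{t_*^2-r^2}{v},\qquad y=\frac{x_2}{v},\qquad \psi=v^{\frac12}\phi.
\]
Both $u$ and $v$ lie between $t_*-r\geq1$ and $t_*+r$. One checks that
\[
g=-du\,dv+v^2dy^2,\qquad dt\,dx=\tfrac12v\,du\,dv\,dy,\qquad S:=t_*\pa_t+r\pa_r=u\pa_u+v\pa_v,
\]
and \eqref{eq:NLW} becomes
\begin{equation}
\label{eq:psi}
4\psi_{uv}-v^{-2}\psi_{yy}+v^{-q}|\psi|^{p-1}\psi=0.
\end{equation}
Let $1<p<3$. We call $(\alpha,\beta)$ \emph{admissible} if
\begin{equation}
\label{eq:adm}
0<\alpha<1,\qquad 0<\beta<1-q,\qquad (1-\alpha)(1-q-\beta)\leq k^2\alpha\beta.
\end{equation}
For such a pair define the weight $w=u^{-\alpha}v^{-\beta}$, the positive constants
\[
\kappa=\frac{1-q-\beta}{1-\alpha},\qquad c=\sqrt{\kappa\alpha\beta},\qquad \delta=\frac{\beta}{\beta+c},\qquad c_1=2c^2\delta(1-\delta),
\]
and the quantities
\[
D_1=\psi_u+\frac{c(1-\delta)}{\kappa u}\psi,\qquad D_2=\psi_v+\frac{c\delta}{v}\psi,\qquad H=\frac{|\psi_y|^2}{2v^2}+v^{-q}F(\psi).
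\]

\begin{Lem}
\label{lem:id}
For admissible $(\alpha,\beta)$, the current
\begin{align*}
P^u&=w\big(2v|D_2|^2+\kappa uH+c_1v^{-1}|\psi|^2\big),\\
P^v&=w\big(2\kappa u|D_1|^2+vH+c_1(\kappa u)^{-1}|\psi|^2\big),\\
P^y&=-wv^{-2}\re\big(\bar\psi_y(\kappa uD_1+vD_2)\big)
\end{align*}
satisfies $\pa_uP^u+\pa_vP^v+\pa_yP^y\leq0$.
\end{Lem}
\begin{proof}
Multiply \eqref{eq:psi} by the conjugate of $w(\kappa u\psi_u+v\psi_v+c\psi)=w(\kappa uD_1+vD_2)$ and take real parts. The term $4\psi_{uv}$ contributes
\[
\pa_v(2\kappa uw|\psi_u|^2)+\pa_u(2vw|\psi_v|^2)+\frac{2w}{uv}\big|\sqrt{\kappa\beta}\,u\psi_u-\sqrt{\alpha}\,v\psi_v\big|^2+2cw\,\pa_u\pa_v|\psi|^2.
\]
For the last term we use the identity
\[
w\,\pa_u\pa_v|\psi|^2=\pa_u(w\,\pa_v|\psi|^2)+\pa_v\Big(\frac{\alpha w}{u}|\psi|^2\Big)+\frac{\alpha\beta w}{uv}|\psi|^2
\]
with weight $\delta$, and its mirror image under $(u,\alpha)\leftrightarrow(v,\beta)$ with weight $1-\delta$. The other two terms of \eqref{eq:psi} contribute
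\[
\pa_yP^y+\pa_u(\kappa uwH)+\pa_v(vwH)+w\Big((1+c)\frac{|\psi_y|^2}{v^2}+(q+2kc)v^{-q}F(\psi)-\big(\kappa(1-\alpha)+1-\beta\big)H\Big).
\]
Because $(1-\delta)\beta=c\delta$, the differentiated terms combine into $P^u$ and $P^v$. Thus
\begin{align*}
-w^{-1}(\pa_uP^u+\pa_vP^v+\pa_yP^y)={}&\frac{2}{uv}\Big(\big|\sqrt{\kappa\beta}\,u\psi_u-\sqrt{\alpha}\,v\psi_v\big|^2+c\alpha\beta|\psi|^2\Big)\\
&+(2c+2\beta+q)\frac{|\psi_y|^2}{2v^2}+2\big(kc-(1-q-\beta)\big)v^{-q}F(\psi).
\end{align*}
The last inequality in \eqref{eq:adm} says exactly that $kc\geq1-q-\beta$.
\end{proof}

\section{Improved time decay of the potential energy}

\begin{Prop}
\label{prop:int}
Let $1<p<3$ and let $(\alpha,\beta)$ be admissible. Then for all $t\geq0$,
\[
\int_{r\leq t+1}u^{-\alpha}v^{-\beta}\Big((t_*-r)|\pa\phi|^2+t_*\big(|L\phi|^2+|\nabb\phi|^2+|\phi|^{p+1}\big)+\frac{|\phi|^2}{t_*-r}\Big)dx\les\E_{0,2}.
\]
\end{Prop}
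\begin{proof}
Let $n=n_udu+n_vdv+n_ydy$ be either $dt$ or $d(t-r)$, and let $N=\pa_t$ or $L$ accordingly. As $N$ is causal and future directed, $n_u,n_v\geq0$ and $n_y^2\leq4v^2n_un_v$. Hence the form
\[
Q_1(a,b)=2n_v|a|^2-v^{-2}n_y\re(a\bar b)+\tfrac12v^{-2}n_u|b|^2
\]
is nonnegative, and so is the form $Q_2$ obtained by exchanging $n_u$ and $n_v$. We have
\[
w^{-1}n(P)=\kappa uQ_1(D_1,\psi_y)+vQ_2(D_2,\psi_y)+(\kappa un_u+vn_v)v^{-q}F(\psi)+c_1\Big(\frac{n_u}{v}+\frac{n_v}{\kappa u}\Big)|\psi|^2.
\]
The differences $D_1-v^{\frac12}\phi_u$ and $D_2-v^{\frac12}\phi_v$ are constant multiples of $\psi/u$ and $\psi/v$. Moreover $uQ_1(\psi/u,0)+vQ_2(\psi/v,0)$ is comparable to the last term above. The triangle inequality for $\sqrt{Q_1}$ and $\sqrt{Q_2}$ therefore gives
\begin{align*}
(vw)^{-1}n(P)&\approx uQ_1(\phi_u,\phi_y)+vQ_2(\phi_v,\phi_y)+n(S)\Big(F(\phi)+\frac{|\phi|^2}{uv}\Big)\\
&=T(S,N)+n(S)\frac{|\phi|^2}{t_*^2-r^2}.
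\end{align*}
Here $n(S)$ is $t_*$ or $t_*-r$, and
\begin{align*}
T(S,\pa_t)&=\tfrac{t_*+r}{4}|L\phi|^2+\tfrac{t_*-r}{4}|\Lb\phi|^2+t_*\big(\tfrac12|\nabb\phi|^2+F(\phi)\big),\\
T(S,L)&=\tfrac{t_*+r}{2}|L\phi|^2+(t_*-r)\big(\tfrac12|\nabb\phi|^2+F(\phi)\big).
\end{align*}
By Lemma \ref{lem:id} the vector field $v^{-1}P$ has nonpositive Minkowski divergence. Integrate it over the part of $\{r\leq t+1\}$ between the times $0$ and $t$. The flux through the top is comparable to the integral in the proposition. The flux through the initial disc is $O(\E_{0,2})$. On the lateral cone $t_*-r=1$ and $w\leq(uv)^{-\min(\alpha,\beta)}\leq r^{-\min(\alpha,\beta)}$, so the lateral flux is bounded by \eqref{eq:flux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
In view of \eqref{eq:WY} we may assume $p<\sqrt5$, that is $k\ell>1$. Choose
\[
\alpha=\frac{k\ell-1}{k^2-1},\qquad\beta=\frac{\ell(k-\ell)}{k^2-1}.
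\]
Then $1-\alpha=\frac{k(k-\ell)}{k^2-1}$ and $1-q-\beta=\frac{k\ell(k\ell-1)}{k^2-1}$. So the pair is admissible, and $1-\alpha-\beta=\ga(p)$ by \eqref{eq:gamma}. Since $u,v\leq2t_*$, Proposition \ref{prop:int} gives the required bound on $\{r\leq t+1\}$. On the complement, \eqref{eq:ext} gives the faster rate $(1+t)^{-1}$.
\end{proof}

\section{Pointwise decay of the solution}
As in \cite{WY2}, we pass from $H^1$ to $L^\infty$ by the Br\'ezis--Gallouet inequality \cite{BG}. On a fixed square it reads
\begin{equation}
\label{eq:BG}
\|h\|_{L^\infty}\les\|h\|_{H^1}\sqrt{\ln M}+M^{-1}\|h\|_{H^2},\qquad M\geq2.
\end{equation}
We also use the bound $\|\phi(t)\|_{H^2}\leq C(1+t)^2$ from \cite[Proposition 4.1]{WY2}, whose proof is the same for complex solutions. Here and throughout this section, constants may depend on $\E_{0,2}$ and $\E_{1,0}$.

\begin{Prop}
\label{prop:pt}
Let $1<p<3$ and let $(\alpha,\beta)$ be admissible. Then for $t\geq0$,
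\[
|\phi(t,x)|\les(1+t+r)^{\frac\alpha2-\frac14}\big(1+(t-r)_+\big)^{\frac\beta2-\frac14}\sqrt{\ln(2+t+r)}.
\]
\end{Prop}
\begin{proof}
After a rotation, $x=(r_0,0)$ with $r_0\geq0$. Let $d=\max(1,t_*-r_0)$.

Suppose first that $r_0\geq t_*/2$, so that $d\leq r_0$. Consider the polar rectangle
\[
\mathcal R=\big\{|r-r_0|\leq d/4,\ |\vartheta|\leq\sqrt{d/r_0}\big\}.
\]
On $\mathcal R\cap\{r\leq t+1\}$ we have $t_*-r\approx d$, $u\les t_*\approx r_0$ and $v\leq t_*-r+\frac12r\vartheta^2\les d$. If $\mathcal R$ meets $\{r\geq t+1\}$, then $d\leq\frac43$. Proposition \ref{prop:int} and \eqref{eq:ext} thus give
\[
\int_{\mathcal R}d\,|\pa_r\phi|^2+r_0|\nabb\phi|^2+d^{-1}|\phi|^2\,dx\les r_0^{\alpha}d^{\beta}.
\]
Rescale $r$ and $\vartheta$ so that $\mathcal R$ becomes a fixed square, and let $h$ be $\phi(t)$ in the new variables. The left hand side is comparable to $(r_0d)^{\frac12}\|h\|_{H^1}^2$, while $\|h\|_{H^2}$ is bounded by a power of $2+t+r_0$. The claim follows from \eqref{eq:BG} with $M$ a larger power of $2+t+r_0$.

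If $r_0\leq t_*/2$ and $t_*\geq4$, we use instead the square of side $t_*/4$ centered at $x$. On it Proposition \ref{prop:int} gives $t_*\|h\|_{H^1}^2\les t_*^{\alpha+\beta}$, and we conclude in the same way. The remaining points form a bounded set, where the $H^2$ bound suffices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pt}]
If $p<2$, the pair $\alpha=\frac{1-2q}{q^2+2}$, $\beta=\frac12$ is admissible, and
\[
\frac14-\frac\alpha2=\frac{q(q+4)}{4(q^2+2)}=\frac{(p-1)(p+7)}{4(p^2-2p+9)}.
\]
If $2\leq p<3$, take $\alpha=\ep$ small and $\beta$ sufficiently close to, and below, $1-q\leq\frac12$.
\end{proof}

\section{Sharpness of the decay rate}
Suppose that for some $\ga$ and $C_*$ the estimate
\begin{equation}
\label{eq:hyp}
\int_{\R^2}|\phi(t,x)|^{p+1}dx\leq C_*\E_{0,2}(1+t)^{-\ga}
\end{equation}
holds for all the solutions in Theorem \ref{thm:sharp}. By approximation it then holds for radial, compactly supported data in $H^1\times L^2$. We must show that $\ga\leq\ga(p)$.

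\subsection{The case $3\leq p\leq5$}
Fix a nonzero real $\chi_0\in C_c^\infty(0,1)$. For $R\geq1$ and $0<\ep\leq1$, let $\chi=r^{\frac12}\phi$ have the same Cauchy data as $\ep\chi_0(r-t-R)$. The energy is $O(\ep^2)$ uniformly in $R$, and $\phi=0$ for $r-t\geq R+1$. Hence $|\chi|\les\ep$ for $r-t\geq R$. In that region d'Alembert's formula for \eqref{eq:chi} gives, since $q\geq1$,
\[
|\chi(t,r)-\ep\chi_0(r-t-R)|\les\ep\big(R^{-1}+\ep^{p-1}\ln(1+t)\big).
\]
Fix $R$ large. Given a large $t$, take $\ep^{p-1}=(R\ln(1+t))^{-1}$. Then $\int|\phi(t)|^{p+1}dx\gtrsim\ep^{p+1}t^{-q}$ and $\E_{0,2}\les\ep^2$. So \eqref{eq:hyp} implies $t^{\ga-q}\les\ln t$, and $\ga\leq q$.

\subsection{Reduction to a fluid equation for $1<p<3$}
For $\hbar>0$ put $\phi=\hbar^{-1/q}\varphi$, so that $\hbar^2\Box\varphi=|\varphi|^{2q}\varphi$. To leading orders, $\sqrt{n_0}\,e^{i\theta/\hbar}$ solves this equation when
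\begin{equation}
\label{eq:fluid}
\pa^i(n_0\pa_i\theta)=0,\qquad n_0=(-\pa^i\theta\,\pa_i\theta)^{1/q}>0.
\end{equation}
We use the coordinates $t=e^s\cosh\rho$, $r=e^s\sinh\rho$, and the compact regions
\[
\cD=\{0\leq s\leq KW,\ s+\rho\leq2KW\},\qquad\cD'=\cD\cap\{s+\rho\leq2KW-1\},
\]
whose lateral boundaries are null. The following proposition is proved in the next two subsections.

\begin{Prop}
\label{prop:fluid}
There is a constant $C_0$, depending only on $p$, with the following property. Let $K\geq4$, let $W$ be large depending on $K$, and put $t_0=e^{KW}$. Then \eqref{eq:fluid} has a radial solution $\theta\in C^3(\cD)$ with $\theta_s>|\theta_\rho|$ such that
\[
\int_0^{2KW}(n_0\theta_s^2)\big|_{s=0}\,e^{2\rho}d\rho\leq e^{C_0W},\qquad
\iint_{\cD'\cap\{t_0/C_0\leq t\leq C_0t_0\}}n_0^k\,dxdt\geq e^{-C_0W}t_0^{1-\ga(p)}.
\]
\end{Prop}

Given such a flow, fix a smooth Cauchy surface $\Sigma\subset\{t\geq1\}$ which is flat near infinity and contains $\{s=0,\ \rho\leq2KW\}$. Let $\varphi$ be the solution with the Cauchy data of $\sqrt{n_0}\,e^{i\theta/\hbar}$ on $\Sigma$, cut off between $\rho=2KW-1$ and $\rho=2KW$. We take $\Sigma$ and the cutoff radial. The usual energy argument, applied to the time translates of $\Sigma$, shows that $\varphi$ is global, radial and of class $H^2$, with compact spatial support.

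\begin{Lem}
\label{lem:limit}
As $\hbar\to0$ with $K,W$ fixed, $|\varphi|^2\to n_0$ in measure on $\cD'$.
\end{Lem}
\begin{proof}
This is a modulated energy argument in the manner of \cite{Br}, \cite{Sa}. Constants may depend on $\theta$. Put
\[
n=|\varphi|^2,\quad U=d\theta,\quad X^i=-n_0^{-q}U^i,\quad D=\hbar\,d\varphi-i\varphi U,\quad I=\im(\bar\varphi D).
\]
The field $X$ is timelike and future directed, and $X\cdot U=1$. The charge current $I+nU$ is divergence free. So is the rescaled energy momentum tensor
\[
T^\hbar_{ij}=\hbar^{2k/q}T_{ij}=Q_{ij}+U_iI_j+U_jI_i+nU_iU_j-\tfrac12g_{ij}\big(2U\cdot I-nn_0^q+n^k/k\big),
\]
where $Q_{ij}=\re(D_i\bar D_j)-\frac12g_{ij}D\cdot\bar D$. Consider
\[
\mathcal P_i:=T^\hbar_{ij}X^j-(I_i+nU_i)+\frac{q}{2k}n_0U_i=Q_{ij}X^j-\tfrac12X_i\Pi,\qquad\Pi=\frac{n^k-n_0^k}{k}-n_0^q(n-n_0)\geq0.
\]
By \eqref{eq:fluid} its divergence is $T^{\hbar}_{ij}\pa^iX^j$. With $\tau=\frac12X(\ln n_0)$, equation \eqref{eq:fluid} also gives
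\[
U^j\pa_iX_j=-\tfrac q2\pa_i\ln n_0,\qquad U^i\pa_iX_j=\tfrac q2\pa_j\ln n_0-2q\tau U_j,\qquad\pa_iX^i=-2k\tau.
\]
Therefore
\[
\pa^i\mathcal P_i-Q_{ij}\pa^iX^j=\tau(2U\cdot I-nn_0^q+n^k)=\tau\big(\hbar\,\pa^i\re(\bar\varphi D_i)-D\cdot\bar D\big),
\]
where the last equality is the equation for $\frac{\hbar^2}{2}\Box n$. So the current $\mathcal P-\hbar\tau\re(\bar\varphi D)$ has divergence $O(|D|^2+\hbar^2n)$.

Now $\mathcal P(\pa_s)\approx|D|^2+\Pi$. On the lateral boundary, with future null generator $N$, we have $\mathcal P(N)\gtrsim|D(N)|^2+\Pi$. Since $n\les1+\Pi$, the correction $\hbar\tau\re(\bar\varphi D)$ is absorbed in both fluxes up to $O(\hbar^2)$. On $\cD'\cap\{s=0\}$ we have $\Pi=0$ and $D=O(\hbar)$. Gronwall's inequality gives $\iint_{\cD'}\Pi\les\hbar^2$, and the lemma follows from the strict convexity of $n^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} for $1<p<3$]
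We first bound the data of $\phi=\hbar^{-1/q}\varphi$ at $t=0$. Let $X_0=(1+t^2+r^2)\pa_t+2tr\pa_r$. The conformal current
\[
T_{ij}X_0^j+\tfrac t2\pa_i|\phi|^2-\tfrac12|\phi|^2\pa_it
\]
has divergence $(p-5)tF(\phi)\leq0$ for $t\geq0$. On $\{s=0\}$ we have $X_0=2t\pa_s$, and $\pa_s$ is the unit normal. Integrating between $\{t=0\}$ and $\Sigma$, we get
\[
\E_{0,2}\les\|\phi_0\|_{L^2}^2+\int_0^{2KW}\big(T(\pa_s,\pa_s)+|\phi||\pa_s\phi|\big)\big|_{s=0}\,e^{2\rho}d\rho.
\]
The conserved energy is $O(\hbar^{-2k/q})$, and $\phi_0$ is supported in a ball independent of $\hbar$. By H\"older's inequality, $\|\phi_0\|_{L^2}^2=O(\hbar^{-2/q})=o(\hbar^{-2k/q})$. On $\{s=0\}$ we have $T^\hbar(\pa_s,\pa_s)\les n_0\theta_s^2+O(\hbar)$ and $|\phi||\pa_s\phi|=o(\hbar^{-2k/q})$. Hence
\[
\limsup_{\hbar\to0}\hbar^{2k/q}\E_{0,2}\les e^{C_0W},
\]
with an implicit constant depending only on $p$.

Multiply \eqref{eq:hyp} by $\hbar^{2k/q}$, integrate over $t_0/C_0\leq t\leq C_0t_0$ and let $\hbar\to0$. Lemma \ref{lem:limit}, Fatou's lemma and Proposition \ref{prop:fluid} yield
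\[
e^{-C_0W}t_0^{1-\ga(p)}\leq C(p,\ga)\,C_*\,e^{C_0W}t_0^{1-\ga}.
\]
Letting $W\to\infty$ gives $(\ga-\ga(p))K\leq2C_0$. As $K$ is arbitrary, $\ga\leq\ga(p)$.
\end{proof}

\subsection{Self-similar flows}
Write $g=e^{2s}\hat g$ with $\hat g=-ds^2+d\rho^2+\sinh^2\!\rho\,d\vartheta^2$. From now on $\nabla$ and raised indices refer to $\hat g$. Put
\[
\theta=e^f,\qquad\sigma=-\nabla^if\nabla_if,\qquad\mu=\frac2q+1,\qquad\nu=\frac2q-1,\qquad\Omega=e^{\mu f-\nu s}\sigma^{1/q}.
\]
Then $n_0^q=e^{2(f-s)}\sigma$, and \eqref{eq:fluid} becomes
\begin{equation}
\label{eq:N}
\cN(f):=-\Omega^{-1}\nabla_i(\Omega\nabla^if)=-G^{ij}\nabla_i\nabla_jf+\mu\sigma-\nu f_s=0,\qquad G^{ij}=\hat g^{ij}-\frac{2\nabla^if\nabla^jf}{q\sigma}.
\end{equation}
For radial $f$, with $i,j\in\{s,\rho\}$,
\[
\cN(f)=-G^{ij}\pa_i\pa_jf+\mathcal H(df)-(\coth\rho-1)f_\rho,\qquad\mathcal H(df)=\mu(f_s^2-f_\rho^2)-\nu f_s-f_\rho.
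\]
Define the sound speed $c_0=\mu^{-\frac12}=\tanh\eta_0$, so that $\cosh2\eta_0=k$. If $-f_\rho/f_s=\tanh\eta$, the radial null directions of the acoustic metric $G$ are
\[
\pa_\pm=\pa_s+\tanh(\eta\pm\eta_0)\pa_\rho.
\]
In particular the level sets of $s$ and the lateral boundary of $\cD$ are spacelike for $G$.

The curve $\mathcal H=0$ is a hyperbola. Let $\omega=2\ell/q$ and $\la_0=-\ln\ell>0$, so that $\nu=\omega\cosh\la_0$ and $1=\omega\sinh\la_0$. One branch is $(f_s,-f_\rho)=(a(\la),b(\la))$, where
\[
a(\la)=\frac{\nu+\omega\cosh\la}{2\mu},\qquad b(\la)=\frac{1+\omega\sinh\la}{2\mu},\qquad V_\la:=\frac{b(\la)}{a(\la)}=\tanh\frac{\la+\la_0}{2}.
\]
At such a state the linearization of $\mathcal H$ is the vector field
\[
Y=\omega(\cosh\la\,\pa_s+\sinh\la\,\pa_\rho).
\]
Since $\eta=\frac12(\la+\la_0)$, we obtain the subcharacteristic condition
\begin{equation}
\label{eq:sub}
Y\text{ is timelike for }G\iff|\la-\la_0|<2\eta_0.
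\end{equation}
We shall use the states $\la\in[\la_1,\la_2]$, where
\[
\la_1=\max(0,\la_0-2\eta_0),\qquad\la_2=\la_0+\ln k<\la_0+2\eta_0.
\]
Direct substitution gives $b(\la_2)=q/k$. The next lemma connects the state $\la_1$ to the axis.

\begin{Lem}
\label{lem:ss}
For all large $W$, equation \eqref{eq:N} has a $C^3$ solution $f_*=as-a\int_0^\rho V$, with $a=a(\la_1)+O(W^{-1})$ and $0\leq V(\rho)\leq1-C^{-1}$. It is smooth for $\rho\geq W$, and there
\begin{equation}
\label{eq:sym}
|\pa_\rho^j(V-V_{\la_1})|\leq C_jW^{-1-j},\qquad j\geq0.
\end{equation}
If $\la_0<2\eta_0$, then $f_*$ is smooth and independent of $W$, and $V\leq V_0<c_0$. In that case \eqref{eq:sym} holds for $\rho\geq1$ with $\rho$ in place of $W$.
\end{Lem}
\begin{proof}
For $f_*$ of this form, \eqref{eq:N} reads
\begin{equation}
\label{eq:ode}
(1-\mu V^2)V'=(1-V^2)R(V,\rho),\qquad R=\nu-\mu a(1-V^2)-V\coth\rho.
\end{equation}
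When $a=a(\la)$ we have
\[
R=\mu a(V-V_\la)(V-V_{-\la})-V(\coth\rho-1).
\]
The point $\rho=0$ is a regular singular point. Near it there is an odd analytic solution $V=\frac12(\nu-\mu a)\rho+\cdots$, for which $f_*$ is smooth at the axis. For the values of $a$ chosen below, $R(0,\rho)=\nu-\mu a>0$, so this solution stays positive.

\emph{The case $\la_0\leq2\eta_0$.} Here $\la_1=0$ and $V_0\leq c_0$. Take $a=a(0)$. Since $R(V_0,\rho)<0$, the solution is global and $h=V_0-V>0$.

If $V_0<c_0$, then $h'\leq-\mu ah^2+Ce^{-2\rho}$ for $\rho\geq1$. Hence $h=O(\rho^{-1})$, and differentiating \eqref{eq:ode} gives $h^{(j)}=O(\rho^{-1-j})$.

If $V_0=c_0$, put $B=\frac{1-V^2}{\mu(c_0+V)}\approx1$ and $Q=(\coth\rho-1)/h^2$. Then
\[
h'=-Bh(\mu a-VQ),\qquad Q'=Q\big(2B(\mu a-VQ)-\coth\rho-1\big).
\]
The first equation gives $(h^2)'\leq-C^{-1}h^2+Ce^{-2\rho}$ for $\rho\geq1$, so $h$ decays exponentially. The second shows that $Q$ is bounded for $\rho\geq1$. All derivatives of $h$ are then $O(h)$.

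\emph{The case $\la_0>2\eta_0$.} Now $V_{-\la_1}=c_0<V_{\la_1}$, and the profile has to cross the sonic line $V=c_0$. Take $a=a(\la_1)-W^{-1}$, so that
\[
R=\mu a(\la_1)(V-c_0)(V-V_{\la_1})+\big[\mu W^{-1}(1-V^2)-V(\coth\rho-1)\big].
\]
The function $R(c_0,\cdot)$ changes from negative to positive at a point $\rho_*=\frac12\ln W+O(1)$. Fix a small $\ep>0$, depending only on $p$, and consider the segment
\[
\Gamma:\quad V=c_0+\ep(\rho-\rho_*),\qquad0\leq V\leq c_0+\ep.
\]
The square bracket vanishes at $(\rho_*,c_0)$ and has gradient $O(W^{-1})$ on $\Gamma$. So at the other points of $\Gamma$, equation \eqref{eq:ode} gives
\begin{equation}
\label{eq:slope}
V'=\frac{a(\la_1)(1-V^2)(V_{\la_1}-V)}{c_0+V}+O(W^{-1}),
\end{equation}
and this exceeds $2\ep$. For $\rho<\rho_*$ the solution from the axis thus stays above $\Gamma$ and below $c_0$. Likewise the solution through the upper end of $\Gamma$, followed backwards, stays below $\Gamma$ and above $c_0$ for $\rho>\rho_*$. Both tend to $(\rho_*,c_0)$.

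This point is an equilibrium of the analytic field $(1-\mu V^2)\pa_\rho+(1-V^2)R\,\pa_V$. The trace of its linearization is comparable to $-1$, and the determinant to $W^{-1}$. It is therefore a node with eigenvalue ratio $\varkappa\approx W$. The slow direction has slope $O(W^{-1})$. The slope of the fast direction is the right hand side of \eqref{eq:slope} at $V=c_0$, which exceeds $2\ep$. Our two curves are thus tangent to the slow direction, from opposite sides. In Poincar\'e--Dulac coordinates $(z_1,z_2)$ such curves have the form $z_2=|z_1|^\varkappa(C+C'\ln|z_1|)$. So they join to a $C^2$ function $V$.

Finally, for $\rho\geq\rho_*+1$ formula \eqref{eq:slope} holds on $[c_0+\ep,V_{\la_1}+\ep]$, so $V$ remains in this interval. There \eqref{eq:ode} has the form $V'=-B(V)(V-V_\infty)+O(e^{-2\rho})$, where $B\approx1$ and $V_\infty=V_{\la_1}+O(W^{-1})$ is a root of $R(\cdot,\infty)$. Hence $V-V_\infty$ and its derivatives are exponentially small in $W$ for $\rho\geq W$.
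\end{proof}

\subsection{A rarefaction wave and the proof of Proposition \ref{prop:fluid}}
In Steps 1--3 constants may depend on $K$ and on an integer $J$, but not on $W$.

\medskip
\emph{Step 1: an approximate solution.} Introduce the slow variables $(s',\rho')=(s,\rho)/W$. Let $\la(s',\rho')$ solve
\[
\pa_{s'}\la+\tanh\la\,\pa_{\rho'}\la=0
\]
with smooth nondecreasing data, equal to $\la_1$ for $\rho'\leq2$ and to $\la_2$ for $\rho'\geq3$. The characteristics do not cross, so $\la$ is smooth for all $s'\geq0$. Since $\la_1\geq0$, we have $\la=\la_1$ for $\rho'\leq2$. The equation says that $a(\la)ds'-b(\la)d\rho'$ is closed. Let $\Phi$ be its primitive with $\Phi(0,0)=0$. It does not depend on $K$ or $W$. Set
\[
f_1=f_*+W\sum_{j=0}^{J-1}W^{-j}\Psi_j(s',\rho'),\qquad\Psi_0=\Phi-a(\la_1)s'+b(\la_1)\rho'.
\]
By \eqref{eq:sym} and $\mathcal H(d\Phi)=0$, the error $\cN(f_*+W\Psi_0)$ is $O(W^{-1})$ together with all its slow derivatives. It vanishes for $\rho'\leq2$. For $j\geq1$, adding the term with $\Psi_j$ changes the error by
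\[
W^{-j}\omega(\cosh\la\,\pa_{s'}+\sinh\la\,\pa_{\rho'})\Psi_j+O(W^{-j-1}).
\]
We choose $\Psi_j$ with zero initial data so that the first term cancels the previous error. Then $\Psi_j$ is bounded in $C^\infty$ uniformly in $W$ and vanishes for $\rho'\leq2$.

In this way $f_1=f_*$ for $\rho\leq2W$, and $\cN(f_1)=O(W^{-J})$ on $\cD$ with all derivatives. For $\rho\geq W$ we have $df_1=a(\la)ds-b(\la)d\rho+O(W^{-1})$, and all higher derivatives of $f_1$ are $O(W^{-1})$.

\medskip
\emph{Step 2: the energy inequality.} We solve the quasilinear wave equation \eqref{eq:N} for $f=f_1+z$, where $z$ is radial and has zero Cauchy data at $s=0$. Since $\cN$ involves only derivatives of $f$, the equation has the form
\[
\cL z=-\cN(f_1),\qquad\cL=-G^{ij}(df)\nabla_i\nabla_j+B^i\nabla_i.
\]
Here $B$ depends smoothly on $dz$, and for $z=0$ the operator $\cL$ is the linearization of $\cN$ at $f_1$. We make the bootstrap assumption
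\begin{equation}
\label{eq:boot}
\|dz\|_{C^3}\leq W^{-1},
\end{equation}
where all norms include time derivatives. For $\rho\geq W$ and on radial functions it follows that
\begin{equation}
\label{eq:far}
\cL=-G^{ij}(df)\pa_i\pa_j+Y+O(W^{-1})\pa.
\end{equation}
Let $\|\cdot\|$ be the norm of $L^2(m\,d\rho)$ on a slice of $\cD$, for a weight $m(\rho)$ given below. For radial $\zeta$ we shall construct an energy $E[\zeta]\gtrsim\|\pa\zeta\|^2$ with
\begin{equation}
\label{eq:energy}
\frac{d}{ds}E[\zeta]\les W^{-1}E[\zeta]+E[\zeta]^{\frac12}\|\cL\zeta\|.
\end{equation}

\emph{Case I: $\la_0<2\eta_0$.} Linearize the divergence form of \eqref{eq:N} at $f_*$ and use $G^{ij}\nabla_jf=\mu\nabla^if$. On radial functions this gives the operator
\[
\cL_*=-M^{-1}\pa_i(MG_*^{ij}\pa_j),\qquad M=e^{f_*}\Omega\sinh\rho=e^{\kappa_0s}M_0(\rho),
\]
where $G_*=G(df_*)$ and $\kappa_0$ is a constant. We have $G_*^{\rho\rho}=\frac{1-\mu V^2}{1-V^2}\gtrsim1$, and the $2\times2$ matrix $(G_*^{ij})$ has determinant $-\mu$. With
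\[
m=M_0\exp\Big(\kappa_0\int_0^\rho\frac{G_*^{s\rho}}{G_*^{\rho\rho}}\Big),\qquad d_*=\frac{\mu\kappa_0}{G_*^{\rho\rho}},
\]
we therefore get
\[
\cL_*=-m^{-1}\pa_i(mG_*^{ij}\pa_j)+d_*\pa_s.
\]
On the other hand, Lemma \ref{lem:ss} shows that $\cL_*=-G_*^{ij}\pa_i\pa_j+\omega\pa_s+O(\rho^{-1})\pa$ for large $\rho$. Comparing coefficients, $m'/m=O(\rho^{-1})$ and $d_*=\omega+O(\rho^{-1})$. Thus $\kappa_0>0$, so $d_*>0$ everywhere. Also $m$ and $m^{-1}$ grow at most polynomially at infinity. Near the axis $m/\rho$ is smooth, even and positive.

Let $Z=\pa_s+\tanh\la\,\pa_\rho$, which equals $\pa_s$ for $\rho\leq2W$. By \eqref{eq:sub} and $V\leq V_0<c_0$, it is uniformly timelike for $G=G(df)$. We use the formula for $\cL_*$ where $\rho\leq2W$, and \eqref{eq:far} elsewhere. This gives
\[
\cL=-m^{-1}\pa_i(mG^{ij}\pa_j)+d_1Z+O(W^{-1})\pa,\qquad d_1\geq0.
\]
There is no singular error at the axis, because $G^{\rho j}-G_*^{\rho j}$ vanishes there. Multiply $\cL\zeta$ by $mZ\zeta$. Since $\pa Z$, $ZG^{ij}$ and $Z(\ln m)$ are $O(W^{-1})$, the bulk terms other than $d_1m|Z\zeta|^2\geq0$ are $O(W^{-1})m|\pa\zeta|^2$. The lateral boundary is spacelike for $G$, so its contribution has the good sign. This proves \eqref{eq:energy} with $E[\zeta]\approx\|\pa\zeta\|^2$.

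\emph{Case II: $\la_0\geq2\eta_0$.} All the states $\la\geq\la_1$ have $\eta\geq\eta_0$. So for $\rho\geq W$ both acoustic speeds are at least $-CW^{-1}$, and $z=0$ for $\rho\leq2W-C$. We may therefore work in $\rho\geq W$, where the coefficients are smooth. We take $m=1$ and consider $\zeta$ vanishing near $\rho=W$.

Since $\eta-\eta_0\leq\la<\eta+\eta_0$ for $\la\in[\la_1,\la_2]$, formula \eqref{eq:far} can be written as
\[
|G^{ss}|^{-1}\cL=\pa_+\pa_-+\kappa_+\pa_++\kappa_-\pa_-+O(W^{-1})\pa.
\]
Here $\kappa_\pm$ are smooth functions of $\la$ with $\kappa_+\geq0$ and $\kappa_-\gtrsim1$. The derivatives of $\kappa_\pm$ and of the coefficients of $\pa_\pm$ are $O(W^{-1})$. Put $\zeta_\pm=\pa_\pm\zeta$ and $\zeta_0=\zeta_++\kappa_-\zeta$. Up to errors bounded by $W^{-1}(|\zeta|+|\pa\zeta|)^2+(|\zeta|+|\pa\zeta|)|\cL\zeta|$, we have
\begin{align*}
\pa_-(\kappa_+\zeta_+^2)+\pa_+(\kappa_-\zeta_-^2)&=-2(\kappa_+\zeta_++\kappa_-\zeta_-)^2,\\
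\pa_-(\zeta_0^2)+\pa_+(\kappa_+\kappa_-\zeta^2)&=-2\kappa_+\zeta_+^2.
\end{align*}
We take
\[
E[\zeta]=\int\kappa_+\zeta_+^2+\kappa_-\zeta_-^2+\zeta_0^2+\kappa_+\kappa_-\zeta^2\,d\rho.
\]
This energy is coercive although $\kappa_+$ may vanish. Indeed $\zeta_0-\zeta_-=\kappa_-\zeta+d_2\zeta_\rho$ with $d_2\approx1$ and $\pa_\rho d_2=O(W^{-1})$. Multiply by $\zeta$ and integrate by parts. The boundary term is nonnegative, so $\|\zeta\|\les\|\zeta_0-\zeta_-\|$. Hence $E[\zeta]\approx\|\zeta\|^2+\|\pa\zeta\|^2$. The lateral flux again has the good sign, and \eqref{eq:energy} follows.

\medskip
\emph{Step 3: closing the bootstrap.} Let $A(s)$ be the sum of the norms $\|\cdot\|$ of the derivatives of $z$ of orders $1$ to $6$, taken in Cartesian coordinates near the axis. We commute the equation up to five times, with $Z$ in Case I and with $\pa_s,\pa_\rho$ in Case II.

The terms of the commutators that are linear in $z$ have coefficients $O(W^{-1})$, because $df_1$ is independent of $s$ for $\rho\leq2W$ and varies slowly for $\rho\geq W$. The other terms are products of at least two derivatives of $z$, of which at most one has order greater than $4$. By \eqref{eq:boot} the commutators have norm $O(W^{-1}A)$.

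The commuted energies control $A^2$, up to the source. This is clear in Case II. In Case I substitute $\pa_s=Z-\tanh\la\,\pa_\rho$ in the equation. The purely spatial part of $\cL$ is then uniformly elliptic, because $Z$ is timelike. So the spatial derivatives are recovered inductively, algebraically for $\rho\geq1$ and by interior elliptic estimates near the axis.

The source and the initial values of the commuted quantities are $O(W^{-J})$. Gronwall's inequality on $0\leq s\leq KW$ and Sobolev embedding give
\[
\|dz\|_{C^3}\les W^{C_1-J}.
\]
Here $C_1$ accounts for the size of $\cD$ and the weight $m$, and is independent of $J$. Fixing $J>C_1+2$ improves \eqref{eq:boot} for large $W$. By the standard continuation criterion, $f$ exists on all of $\cD$. It is $C^3$, and $|z|\leq1$.

\medskip
\emph{Step 4: the two bounds.} From now on constants depend only on $p$. For $W$ large depending on $K$, Steps 1--3 and Lemma \ref{lem:ss} give
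\[
f_s\approx f_s-|f_\rho|\approx1,\qquad|f-W\Phi(s/W,\rho/W)|\leq CW\qquad\text{on }\cD.
\]
In the second bound, the region $\rho\leq W$ contributes $O(W)$ through $f_*$. All the other contributions are bounded in terms of $K$ alone.

At $s=0$ we have $n_0\theta_s^2\approx e^{2kf/q}$. Moreover $f\leq CW-\frac qk\rho$ there, since $b(\la_2)=q/k$. The first integral in Proposition \ref{prop:fluid} is thus at most $KWe^{CW}\leq e^{C_0W}$.

For the second integral let $\xi=\min(1,k\ell)$ and
\[
\la_3=-\ln\xi=\max(0,\la_0-\ln k)\in[\la_1,\la_2].
\]
Define $(s_0,\rho_0)$ by $s_0+\rho_0=KW$ and $s_0-\rho_0=\xi^2KW$, so that $\rho_0=s_0\tanh\la_3$. Some characteristic issuing from $\rho'\in[2,3]$ carries the value $\la_3$. We integrate $d\Phi$ along it and use that $\Phi$ is Lipschitz. On the box
\[
\mathcal B=\{s_0-1\leq s\leq s_0,\ \rho_0+1\leq\rho\leq\rho_0+2\}\subset\cD'
\]
this gives
\[
f=a(\la_3)s_0-b(\la_3)\rho_0+O(W)=\frac{\nu s_0-\rho_0+\omega\sqrt{s_0^2-\rho_0^2}}{2\mu}+O(W)=\frac{(\ell+\xi)^2}{2(k+1)}KW+O(W).
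\]
On $\mathcal B$ we have $t\approx t_0$ and $n_0^k\approx e^{\frac{2k}{q}(f-s)}$. The Minkowski volume of $\mathcal B$ is comparable to $t_0e^{2s_0}$. Therefore
\[
\iint_{\mathcal B}n_0^k\,dxdt\geq e^{-CW}t_0^{1-\ga'},\qquad\ga'=\frac{1+\xi^2}{q}-\frac{k(\ell+\xi)^2}{k^2-1}=q+\frac{(k\ell-\xi)^2}{k^2-1}.
\]
If $k\ell>1$, then $\ga'=\ga(p)$ by \eqref{eq:gamma}. If $k\ell\leq1$, then $\ga'=q=\ga(p)$. This proves Proposition \ref{prop:fluid}, and with it Theorem \ref{thm:sharp}. \qed

\begin{thebibliography}{99}

\bibitem{Br}
Y.~Brenier.
\newblock Convergence of the Vlasov--Poisson system to the incompressible Euler equations.
\newblock {\em Comm. Partial Differential Equations}, 25:737--754, 2000.

\bibitem{BG}
H.~Br\'ezis and T.~Gallouet.
\newblock Nonlinear Schr\"odinger evolution equations.
\newblock {\em Nonlinear Anal.}, 4(4):677--681, 1980.

\bibitem{BC}
T.~Buckmaster and J.~Chen.
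\newblock Blowup for the defocusing septic complex-valued nonlinear wave equation in $\mathbb{R}^{4+1}$.
\newblock arXiv:2410.15619.

\bibitem{GV}
J.~Ginibre and G.~Velo.
\newblock The global Cauchy problem for the nonlinear Klein--Gordon equation.
\newblock {\em Math. Z.}, 189(4):487--505, 1985.

\bibitem{GP}
R.~Glassey and H.~Pecher.
\newblock Time decay for nonlinear wave equations in two space dimensions.
\newblock {\em Manuscripta Math.}, 38(3):387--400, 1982.

\bibitem{LSW}
L.~Li, R.~Shen and L.~Wei.
\newblock Energy distribution of solutions to defocusing semi-linear wave equation in two dimensional space.
\newblock arXiv:2104.13041.

\bibitem{Liu}
T.-P.~Liu.
\newblock Hyperbolic conservation laws with relaxation.
\newblock {\em Comm. Math. Phys.}, 108:153--175, 1987.

\bibitem{Sa}
T.~Salvi.
\newblock Semi-classical limit for Klein--Gordon equation toward relativistic Euler equations via an adapted modulated energy method.
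\newblock arXiv:2407.08066.

\bibitem{SWZ}
F.~Shao, D.~Wei and Z.~Zhang.
\newblock Self-similar imploding solutions of the relativistic Euler equations.
\newblock arXiv:2403.11471.

\bibitem{WY1}
D.~Wei and S.~Yang.
\newblock Asymptotic decay for defocusing semilinear wave equations in $\mathbb{R}^{1+1}$.
\newblock arXiv:2003.12264.

\bibitem{WY2}
D.~Wei and S.~Yang.
\newblock On the global behaviors for defocusing semilinear wave equations in $\mathbb{R}^{1+2}$.
\newblock arXiv:2003.02399.

\bibitem{WY3}
D.~Wei and S.~Yang.
\newblock On the defocusing semilinear wave equations in three space dimension with small power.
\newblock arXiv:2104.11419.

\end{thebibliography}

\end{document}
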